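\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\jsr}{\tilde\rho}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The finiteness property for integer pairs]{The finiteness property for all pairs in $\GL_2\Zbb$,\\ and for integer pairs of small determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the joint spectral radius of any two matrices in $\GL_2\Zbb$ is attained by a finite product, with no assumption on signs or orientation. Apart from eight explicit triples of traces, a product of length at most $4$ suffices. In general length $17$ suffices, and this is sharp. We also prove that there is an absolute constant $C$ such that every pair of $2\times2$ integer matrices with determinants bounded by $D$ and joint spectral radius at least $CD^2$ has an optimal product of length at most $4$.
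\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A,B$ be real $2\times2$ matrices. To a word $w$ of length $\abs w$ in the letters $a,b$ corresponds a product $W$ of $A$ and $B$, whose \emph{rate} is $\lambda_w=\rho(W)^{1/\abs w}$; here $\rho$ is the spectral radius. By the theorem of Berger and Wang~\cite{BW}, the \emph{joint spectral radius} of the pair equals
\[
\jsr(A,B)=\sup_w\lambda_w.
\]
We call $w$, or $W$, \emph{optimal} if it attains the supremum, and say that the pair has the \emph{finiteness property} if an optimal word exists.

Lagarias and Wang~\cite{LW} conjectured that every finite set of matrices has this property. Real counterexamples exist~\cite{BM,HMST}, but the conjecture of Jungers and Blondel~\cite{JB} that there are no rational ones is, as far as we know, open even for pairs of $2\times2$ matrices. It has been verified for pairs of $2\times2$ matrices with entries in $\{0,\pm1\}$ \cite{CGSZ} and for pairs of binary $3\times3$ matrices~\cite{Me}.

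Two earlier works are closest to ours. Panti and Sclosa~\cite{PS} proved that a pair in $\SL_2\Zbb$ which is conjugate to a nonnegative pair has an optimal product among $A,B,AB,A^2B,AB^2$. Laskawiec~\cite{La} studied real pairs. He proved the finiteness property when the axes cross, and when one determinant is nonpositive; in the latter case there is an optimal product of the form $AB^n$ or $A^nB$ with $n\ge0$. For positive determinants and co-parallel axes he obtained a Sturmian maximizing measure, which need not be periodic. For positive determinants, his classification leaves out anti-parallel axes and elliptic matrices; see~\cite{BL} for the more complicated behaviour of unclassified pairs.

We remove the positivity assumption from~\cite{PS}, and then relax the assumption on determinants. Put
\[
\mathcal L=\{a,\ b,\ ab,\ a^2b,\ ab^2,\ a^3b,\ ab^3,\ a^2b^2\},
\qquad R(t)=\bigl(t+\sqrt{t^2-4}\bigr)/2.
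\]

\begin{theorem}\label{mainA}
Every pair $A,B\in\GL_2\Zbb$ has the finiteness property. There is an optimal word in $\mathcal L$, unless $A,B\in\SL_2\Zbb$ and, up to exchanging $A,B$ and changing their signs, the pair appears in the following table.
\[
\begin{array}{c|l|l}
(\tr A,\tr B,\tr AB)&\text{optimal word}&\jsr(A,B)\\\hline
(0,1,2)&abab^2&R(3)^{1/5}\\
(-1,1,2)&a^2bab^2ab&R(4)^{1/4}\\
(0,2,1)&ab^4&R(4)^{1/5}\\
(0,2,2)&ab^2ab^3&R(22)^{1/7}\\
(-1,2,0)&a^2b^3&R(4)^{1/5}\\
(-1,2,1)&ab^3ab^3a^2b^2a^2b^3&R(28)^{2/17}\\
(-2,2,-1)&a^4b^4&R(4)^{1/4}\\
(-2,2,0)&a^3b^3&R(16)^{1/6}
\end{array}
\]
The pair $A=\mat{-1}{-1}{1}{0}$, $B=\mat1201$ has no optimal word shorter than $17$.
\end{theorem}

\begin{theorem}\label{mainB}
There is an absolute constant $C$ with the following property. Let $D\ge1$, and let $A,B$ be $2\times2$ integer matrices with $\abs{\det A},\abs{\det B}\le D$ and $\jsr(A,B)\ge CD^2$. Then there is an optimal word in $\mathcal L$.
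\end{theorem}

Throughout the paper we write
\[
x=\tr A,\quad y=\tr B,\quad z=\tr AB,\quad u=\det A,\quad v=\det B.
\]
Since $\abs x,\abs y\le2\jsr$ and $\abs z\le2\jsr^2$, Theorem~\ref{mainB} shows that, for each $D$, at most finitely many quintuples $(x,y,z,u,v)$ with $\abs u,\abs v\le D$ come from integer pairs without the finiteness property. No finite list of words can serve for all integer pairs: by~\cite{MS}, suitable integer multiples of $\mat1101$ and $\mat1011$ require arbitrarily long optimal words. We do not settle the conjecture of~\cite{JB} for all integer pairs, and we do not discuss uniqueness of optimal words.

The proofs tell which word is optimal. Call an integer pair \emph{large} if one of the following holds, $K$ being a sufficiently big absolute constant.
\begin{itemize}
\item[(H1)] $A,B\in\GL_2\Zbb$ and $\max(\abs x,\abs y)\ge3$.
\item[(H2)] $\abs u,\abs v\le D$ and $\max(\abs x,\abs y)\ge KD^2$, for some $D\ge1$.
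\end{itemize}
Changing signs we may assume $y,z\ge0$. Define the integers
\[
j=z-y^2,\qquad m=(j+3v)y-vx,\qquad r=jy+2vx.
\]
Up to exchanging $A$ and $B$, there are four cases.
\begin{itemize}
\item[(I)] $u\le0$, and the pair is large or lies in $\GL_2\Zbb$. Then one of $b,a,ab,ab^2,ab^3$ is optimal.
\item[(II)] The pair is large, $u,v>0$, and $\abs x<y$.
\begin{itemize}
\item[(II.1)] If $m<0$, then $b$ is optimal.
\item[(II.2)] If $m=0$, then $ab^3$ is optimal.
\item[(II.3)] If $m>0$, then $ab$ is optimal when $r>0$, or when $r=0$ and $j^2\ge4uv$; otherwise $ab^2$ is optimal.
\end{itemize}
\item[(III)] The pair is large, $u\ge v>0$, and $\abs x=y$.
\begin{itemize}
\item[(III.1)] If $x=y$, then $b$ is optimal for $j\le-2v$, and $ab$ for $j>-2v$.
\item[(III.2)] If $x=-y$, then $b$ is optimal for $j\le-u-5v$, $a^2b^2$ for $-u-5v<j<3v-u$, $a^2b$ for $3v-u\le j<2u$, and $ab$ for $j\ge2u$.
\end{itemize}
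\item[(IV)] $A,B\in\SL_2\Zbb$ and $\abs x\le y\le2$. All eight exceptions arise here.
\end{itemize}

From~\cite{PS} we take the use of traces of words, and the idea that integrality keeps a pair away from the parameters where long words are optimal. The finiteness property in~(I) is due to Laskawiec; only the bound on the length is new there. Some pairs in (IV) have entries in $\{0,\pm1\}$, and are thus covered by~\cite{CGSZ}. Convex hulls and limit matrices are familiar from algorithms for the joint spectral radius~\cite{GP,MR,Me}, and thresholds expressed through a spectral projection, as in Lemma~\ref{two}, appear in~\cite{MS}. The Berger--Wang theorem is the only result on joint spectral radii that we assume. All decimals below are values of explicit radicals.

In \S\ref{words} we give criteria of optimality for real pairs. Cases (I), (II), (III) occupy \S\ref{caseI}, \S\ref{caseII}, \S\ref{caseIII}, respectively. In \S\ref{caseIV} we treat~(IV) and deduce the two theorems.

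\section{Words}\label{words}

Write $[w]=\tr W$; the empty word corresponds to $I$. By the Cayley--Hamilton theorem $[w]$ is a polynomial in $x,y,z,u,v$, so these five numbers determine all rates. Traces are invariant under rotation of words, and a \emph{cyclic factor} of $w$ is a factor of a rotation of $w$. As $\rho(W)=\limsup_n\abs{[w^n]}^{1/n}$, we have $\jsr(A,B)\le\lambda$ if and only if the \emph{normalized traces} $\abs{[w]}/\lambda^{\abs w}$ are bounded, and in this case they are at most $2$.

\begin{definition}
Let $\lambda>0$. A word $w$ is \emph{$\lambda$-reducible} if $W=\sum_i\kappa_iW_i$, where the words $w_i$ are shorter than $w$, possibly empty, and $\sum_i\abs{\kappa_i}\lambda^{\abs{w_i}}\le\lambda^{\abs w}$. A word is \emph{$\lambda$-reduced} if it has no $\lambda$-reducible cyclic factor.
\end{definition}

A $\lambda$-reducible word stays reducible when $\lambda$ increases.

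\begin{lemma}\label{red}
If the normalized traces of the $\lambda$-reduced words are bounded, then $\jsr(A,B)\le\lambda$. This is so, in particular, if $a^2$ is $\lambda$-reducible and $\jsr(AB/\lambda^2,B/\lambda)\le1$.
\end{lemma}
\begin{proof}
The normalized trace of a word which is not reduced is at most that of some shorter word, so the first claim follows by induction. For the second, a word other than $a$ that has no cyclic factor $a^2$ is a rotation of a product of $ab$ and $b$.
\end{proof}

Let $c_0=0$, $c_1=1$, $c_{n+1}=yc_n-vc_{n-1}$, so that $B^n=c_nB-vc_{n-1}I$. Then
\begin{equation}\label{CH}
B^2=yB-vI,\qquad yB^3=(y^2-v)B^2-v^2I,\qquad c_3B^4=c_4B^3-v^3I.
\end{equation}
The first identity, applied to $W$, shows that $w^2$ is $\lambda$-reducible whenever
\begin{equation}\label{sq}
\abs{[w]}\,\lambda^{-\abs w}+\abs{\det W}\,\lambda^{-2\abs w}\le1.
\end{equation}

\begin{lemma}\label{seq}
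Let $0<\beta'\le\beta\le1$, $y=\beta+\beta'$, $v=\beta\beta'$. Suppose that $s_{n+1}=ys_n-vs_{n-1}$, with $s_0=1$ and $s_1\le1$.
\begin{enumerate}
\item If $s_1\ge\beta'$, then $0<s_n\le s_1$ for $n\ge1$.
\item If $s_1\ge2\beta'-\beta$, then $\abs{s_n}\le1$ for all $n$.
\item If $v<1$, then $0\le c_n\le1/(1-v)$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c_n=\sum_{i<n}\beta^i\beta'^{\,n-1-i}\ge0$ and $s_n=\beta'^{\,n}+(s_1-\beta')c_n$. Since $y\le1+v$, any nonnegative solution of the recurrence satisfies $s_{n+1}-s_n\le v(s_n-s_{n-1})$. This gives (1) and (3). If $2\beta'-\beta\le s_1<\beta'$, then $-1\le-(\beta-\beta')c_n\le s_n\le\beta'^{\,n}\le1$.
\end{proof}

If $U$ has eigenvalues $\omega>\omega'\ge0$, we write $P_U=(U-\omega'I)/(\omega-\omega')$. This is a projection of rank one, and hence
\begin{equation}\label{rankone}
\tr(P_UY_1P_UY_2\cdots P_UY_n)=\prod_i\tr(P_UY_i)
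\end{equation}
for all matrices $Y_i$.

\begin{lemma}\label{one}
Let $U$ have eigenvalues $1$ and $\eta\in[0,1)$. Each of the following conditions implies $\jsr(U,V)=1$.
\begin{itemize}
\item[(a)] For some $n$ we have $V^n=\sum_{i<n}\kappa_iV^i$ with $\sum\abs{\kappa_i}\le1$, and $\abs{\tr(P_UV^i)}\le1$ for $0<i<n$.
\item[(b)] $V$ has eigenvalues $0<\beta'\le\beta\le1$, and $2\beta'-\beta\le\tr(P_UV)\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases $\rho(V)\le1$ and $\abs{\tr(P_UV^i)}\le1$ for all $i\ge0$; for (b) use Lemma~\ref{seq}. Since $U=\eta I+(1-\eta)P_U$, every product of $U$ and $V$ is a convex combination of products of $P_U$ and $V$. By~\eqref{rankone} these have trace at most $2$ in absolute value.
\end{proof}

Put $\chi(U)=\det(I-U)=1-\tr U+\det U$.

\begin{lemma}\label{two}
Let $U,V$ have positive real eigenvalues and determinants at most $1/2$, and let $1$ be an eigenvalue of $UV$. If
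\[
\chi(U)\ge\det(U)\chi(V)\quad\text{and}\quad\chi(V)\ge\det(V)\chi(U),
\]
then $\jsr(U,V)=1$.
\end{lemma}
\begin{proof}
In this proof $x,y,z,u,v$ refer to the pair $U,V$; thus $z=1+uv$. Let $P=P_{UV}$. We compute
\begin{equation}\label{pq}
p=\tr(PU)=\frac{x-uy}{1-uv},\qquad q=\tr(PV)=\frac{y-vx}{1-uv},
\end{equation}
and the two hypotheses say exactly that $p\le1$ and $q\le1$. They also give $\chi(U),\chi(V)\ge0$, so that $\rho(U),\rho(V)\le1$. From~\eqref{pq} we get $x=p+uq$ and $y=q+vp$. Thus $p\ge x-u$, which is at least the smaller eigenvalue of $U$, and similarly for $q$. By Lemma~\ref{seq}, for $i,l\ge1$ we have $0<\tr(PV^i)\le q$ and $0<\tr(PU^l)\le p$.

The identity $\tr(U^2V^2)=xyz-uy^2-vx^2+2uv$ yields $\tr(PVU)=pq+uv(1-pq)$. The bilinear form $\tr(PYZ)-\tr(PY)\tr(PZ)$ vanishes when $Y$ or $Z$ is $I$. Hence, if $c_i$ and $c'_l$ are the coefficients attached to $V$ and $U$,
\[
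\tr(PV^iU^l)=\tr(PV^i)\tr(PU^l)+(vc_i)(uc'_l)(1-pq).
\]
By Lemma~\ref{seq}(3), both $vc_i$ and $uc'_l$ lie in $[0,1]$. Therefore $0\le\tr(PV^iU^l)\le1$ for all $i,l\ge0$.

In a product of $U$ and $V$, replace cyclic factors $UV$ by $uvI+(1-uv)P$ as long as possible. This writes the trace as a convex combination of traces of powers of $U$, of powers of $V$, and of products of matrices $PV^iU^l$. By~\eqref{rankone} all of them lie in $[0,2]$.
\end{proof}

\section{Integer matrices and Case (I)}\label{caseI}

From now on $A,B$ have integer entries and, unless otherwise stated, $y,z\ge0$. Under (H2) all implied constants are absolute, and $K$ is chosen large in terms of them. When the eigenvalues of $B$ are positive we denote them by $\beta\ge\beta'$. If the pair is large, $v>0$ and $\abs x\le y$, then under (H1) we have $\beta>2.618$ and $\beta'<0.382$, while under (H2) we have $\beta=y-v/y+O(D^2/y^3)$. We put $k=j+2v$. The differences $[ab^n]-[b^{n+1}]$ obey the same recurrence as the $c_n$, and so
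\begin{equation}\label{diffs}
[ab]-[b^2]=k,\qquad [ab^2]-[b^3]=ky+v(y-x)=m,\qquad [ab^3]-[b^4]=ym-vk.
\end{equation}

\begin{lemma}\label{mlemma}
Let the pair be large, with $v>0$ and $\abs x<y$; the sign of $u$ is arbitrary.
\begin{enumerate}
\item The word $a^2$ is $\beta$-reducible.
\item If $m<0$, then $b$ is optimal.
\item If $m\ge0$ and $\lambda=\lambda_{ab^3}$, then $\lambda^4\ge\beta^4+0.9v$ and $b^4$ is $\lambda$-reducible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\beta^2-\abs x\beta-\abs u\ge\beta^2-(y-1)\beta-\abs u=\beta-v-\abs u>0$, which is~\eqref{sq}.

(2) Let $p=\tr(P_BA)=(z-x\beta')/(\beta-\beta')$. Since $y\beta'\le\beta^2-v$, we have $p\ge-\beta$. Using $y\beta'=v+\beta'^2$ we get
\[
y(\beta-\beta')(p-\beta)=m+(y-x)\beta'^2.
\]
This is negative, because $m\le-1$ and $2y\beta'^2<1$. Apply Lemma~\ref{one}(a) to $B/\beta$ and $A/\beta$, with $n=2$.

(3) If $m=0$, then $k$ is a negative integer and $ym-vk\ge v$. If $m\ge1$, then $k<m/y$ and $ym-vk>y-v/y\ge v$. Hence $[ab^3]\ge[b^4]+v$. As $\abs uv^2\le\beta^4/10$, the characteristic polynomial of $AB^3$ is negative at $\beta^4+0.9v$, which proves the first claim.

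By~\eqref{CH} it remains to show that $H(\lambda)=c_3\lambda^4-c_4\lambda^3$ is at least $v^3$. We have $H(\beta)=-v^3$ and $c_4=\beta c_3+\beta'^3$. For $\lambda\ge\beta$, the derivative of $H$ with respect to $\lambda^4$ is therefore at least $c_3/4-3\beta'^3/(4\beta)>0$. If $y\ge4$ this number exceeds $3v^2$, and the first claim gives $H(\lambda)>v^3$. If $y=3$, then $[ab^3]\ge48$ and $\lambda^4\ge24+\sqrt{575}$, so that $H(\lambda)=8\lambda^4-21\lambda^3>1.0007$.
\end{proof}

\begin{theorem}\label{thmI}
Statement \textup{(I)} holds.
\end{theorem}
\begin{proof}
Let $\lambda$ be the largest of the rates of $b,a,ab,ab^2,ab^3$; note that $\lambda\ge1$. If $\det W\le0$, then~\eqref{sq} is equivalent to $\lambda\ge\lambda_w$. If $v\le0$, both $a^2$ and $b^2$ are thus $\lambda$-reducible, the reduced words are $a$, $b$ and rotations of powers of $ab$, and Lemma~\ref{red} applies.

Let $v>0$. Then $(ab^n)^2$ is $\lambda$-reducible for $0\le n\le3$. If a word contains two or more $a$'s, and $n$ is the least number of $b$'s between cyclically consecutive $a$'s, then $(ab^n)^2$ is a cyclic factor. So, if one of $b^2,b^3,b^4$ is $\lambda$-reducible, there are finitely many reduced words and we are done.

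Suppose that the pair is large, and recall that $\lambda\ge\rho(A)\ge\abs x$. If $\abs x>y$, then $\lambda\ge\max(y+1,v)$, and $b^2$ is reducible by~\eqref{sq}. If $\abs x=y$, then $\lambda\ge y$, and $b^3$ is reducible by~\eqref{CH}. If $\abs x<y$, then by Lemma~\ref{mlemma} either $b$ is optimal or $b^4$ is reducible.

There remains the case $u=-1$, $v=1$, $y\le2$. If $y\le1$, then $B^2$ or $B^3$ equals $-I$. If $y=2$ and $x\ne0$, then $\lambda\ge\rho(A)>1.6$, and $3B^4=4B^3-I$ shows that $b^4$ is reducible. Finally let $y=2$ and $x=0$, so that $\rho(AB^n)=\bigl(nz+\sqrt{n^2z^2+4}\bigr)/2$. If $z=0$ this equals $1$. If $z\ge1$, then $\lambda^4>3.3>(4/3)^4$, and for $n\ge3$ we get $\rho(AB^n)\le(n/3)\lambda^4\le\lambda^{n+1}$. Thus $\lambda_{ab^n}\le\lambda$ for all $n$. Every $(ab^n)^2$ is then reducible, reduced words contain at most one $a$, and their normalized traces are at most $2$.
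\end{proof}

\section{Case (II)}\label{caseII}

Three triples of traces would obstruct our estimates, but they do not occur. Let $J=AB-BA$; then
\begin{equation}\label{delta}
-\det J=z^2-xyz+uy^2+vx^2-4uv.
\end{equation}

\begin{lemma}\label{absent}
No pair in $\SL_2\Zbb$ has $(x,y,z)$ equal to $(-1,3,6)$, $(-1,4,13)$, or $(-3,3,4)$.
\end{lemma}
\begin{proof}
We have $JA=(xI-A)J$ and $JB=(yI-B)J$, so the kernel of $J$ modulo a prime $p$ is invariant under $A$ and $B$. If one of these has irreducible characteristic polynomial modulo $p$, and $p$ divides $\det J$, then $J\equiv0$ and $p^2$ divides $\det J$. In the three cases $-\det J$ equals $60$, $234$, $66$, and we get a contradiction from $p=3,2,3$, respectively.
\end{proof}

In the next two lemmas the pair is large, $u,v>0$, $\abs x\le y$, and $j>-4v$. Let $\gamma^2>\gamma'^2$ be the eigenvalues of $AB$, with $\gamma,\gamma'>0$; thus $\gamma=\lambda_{ab}$. Under either (H1), where $z\ge y^2-3\ge6$, or (H2) we have
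\begin{equation}\label{bounds}
\gamma>0.8y,\qquad\gamma'^2<0.18,\qquad\gamma^2>5.8uv^2,\qquad\gamma<1.06y\ \text{ if }j<2v.
\end{equation}
The optimality of $ab$ will depend on the sign of
\[
F=\gamma^3-y\gamma^2+vx-uv/\gamma.
\]
We first show that integrality keeps $F$ from being negative and small.

\begin{lemma}\label{gap}
If $r>0$, or if $r=0$ and $j^2\ge4uv$, then $F\ge0$. If neither holds and $\abs x<y$, then $j<2v$ and $(\gamma+y)F\le-2$.
\end{lemma}
\begin{proof}
Put $G=(\gamma+y)F$. From $\gamma^2-y^2=j-\gamma'^2$ and $2vx=r-jy$ we obtain
\[
G=\frac{\gamma+y}{2}\,r+E,\qquad
E=\frac{2\gamma+y}{2\gamma+2y}\,j(j-\gamma'^2)-uv\Bigl(2+\frac y\gamma\Bigr).
\]
Since $j$ is an integer, $j(j-\gamma'^2)\ge0$. If $r\le0$ and $\abs x<y$, then $j<2v$.

Suppose $r=0$ and $j^2=4uv$. Then $j=\pm2\gamma\gamma'$, $y=\gamma\mp\gamma'$, and $vx=\mp\gamma\gamma'y$. Hence $F=\gamma(\gamma^2-\gamma'^2)-\gamma y(\gamma\pm\gamma')=0$.

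Assume (H2). If $r\ge1$, then $G\ge y/2-O(D^2)>0$. If $r\le-1$ and $\abs x<y$, then $\abs j<4v$ and $G\le-y/2+O(D^2)<-2$. If $r=0$, then $\abs j\le2v$ and $\gamma=y+O(D/y)$, whence
\[
G=\tfrac34(j^2-4uv)+O(D^3/y^2).
\]
A nonzero value of $j^2-4uv$ is either $\ge1$ or $\le-3$, and the claim follows.

Assume (H1). By~\eqref{bounds} we have $(\gamma+y)/2>2.7$ and $2+y/\gamma<3.25$, and the first fraction in $E$ exceeds $0.72$. So $G>0$ if $r\ge2$. If $r=1$, then $j\ne0$ and $G>2.7+0.72\cdot0.82-3.25>0$. If $r=0$ and $j^2\ge4$, then $j^2=4$, a case already treated. Finally let $r\le0$ and $\abs x<y$. Then $-3\le j\le1$, and~\eqref{bounds} gives
\[
E<0.76\,\abs j(\abs j+0.18)-2.94.
\]
If $\abs j\le1$ this is less than $-2$. If $j\in\{-2,-3\}$, then $r\le j$ and $G<-2.7\abs j+E<-2$.
\end{proof}

\begin{lemma}\label{ab}
If $j>-2v$, then $\gamma>\beta$. If moreover $F\ge0$ and $a^2$ is $\gamma$-reducible, then $ab$ is optimal.
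\end{lemma}
\begin{proof}
We have $z\ge[b^2]+1>\beta^2+uv/\beta^2$, so $\gamma>\beta$. The number
\[
p=\tr(P_{AB}B)=\frac{y\gamma^2-vx}{\gamma^2-\gamma'^2}
\]
satisfies $p\ge y(1-v/\gamma^2)>\beta'$, and $p\le\gamma$ is equivalent to $F\ge0$. By Lemma~\ref{one}(b), $\jsr(AB/\gamma^2,B/\gamma)=1$. Now apply Lemma~\ref{red}.
\end{proof}

\begin{theorem}\label{thmII}
Statement \textup{(II)} holds.
\end{theorem}
\begin{proof}
(II.1) is Lemma~\ref{mlemma}(2).

(II.2) Let $m=0$ and $\lambda=\lambda_{ab^3}$. By Lemma~\ref{mlemma}, $a^2$ and $b^4$ are $\lambda$-reducible. Since $k\le-1$,
\[
z+uv/\lambda^2\le\beta^2-1+(v^2+uv)/\beta^2\le\lambda^2,
\]
so $(ab)^2$ is reducible. Let $\lambda_0^4=\beta^4+0.9v$; then $\lambda_0\le\min(\lambda,y)$, and
\[
\lambda^3-\beta^3\ge\frac{3(\lambda_0^4-\beta^4)}{4\lambda_0}\ge\frac{0.675v}{y}\ge\frac{v^3+uv^2}{\beta^3}.
\]
As $[ab^2]=\beta^3+v^3/\beta^3$, the word $(ab^2)^2$ is reducible too. Looking at the shortest run of $b$'s, we see that all but finitely many reduced words are rotations of powers of $ab^3$. Lemma~\ref{red} concludes.

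(II.3) Let $m\ge1$. Then $j>-4v$, so the previous two lemmas are available. If $r>0$, or $r=0$ and $j^2\ge4uv$, then $j>-2v$, and $ab$ is optimal by Lemmas~\ref{mlemma}(1), \ref{gap} and~\ref{ab}.

Otherwise $j<2v$ and $(\gamma+y)F\le-2$. Let $\theta=\lambda_{ab^2}$. From $[ab^2]\ge\beta^3+1$ we get $\theta>\beta$, so $a^2$ is $\theta$-reducible. It is enough to apply Lemma~\ref{two} to $AB/\theta^2$ and $B/\theta$. With
\[
q(\lambda)=(\lambda-\beta)(\lambda-\beta'),\qquad Q(\lambda)=\lambda^2-z+uv/\lambda^2,
\]
the inequalities to be checked are
\begin{equation}\label{need}
q(\theta)\ge vQ(\theta)/\theta^2,\qquad Q(\theta)\ge uv\,q(\theta)/\theta^4.
\end{equation}

For the first, note that $Q(\theta)\le2\theta(\theta-\beta)-k+uv/\theta^2-\beta'^2$, and that
\[
3\theta^2(\theta-\beta)\ge\theta^3-\beta^3=m+\beta'^3-uv^2/\theta^3.
\]
Put $L=\theta-\beta'-2v/\theta$, which is positive. It suffices to prove
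\[
(m+\beta'^3-uv^2/\theta^3)\,L\ge3v(-k+uv/\theta^2-\beta'^2).
\]
Under (H2) the left side is at least $y/4$, and the right side is at most $3v(2v+1)$, because $k>-2v$. Under (H1) we have $1/\theta<\beta'$, so $mL\ge-3k$ is sufficient. Only $k=-1$ requires attention, and then $m=-x$. If $y\ge5$, then $L>3$. If $m\ge2$, then $[ab^2]\ge20$, $\theta>2.7$ and $L>1.5$. The cases left are $(x,y,z)=(-1,3,6)$ and $(-1,4,13)$, which Lemma~\ref{absent} excludes.

For the second inequality in~\eqref{need}, observe that $z<y^2+2v$ and $[ab^2]=y^3+jy-vx<y^3+3vy$. Thus $\gamma$ and $\theta$ are less than $y+v/y$, and so $q(\gamma),q(\theta)\le2v+v^2/y^2\le19v/9$. By direct computation and~\eqref{bounds},
\[
\gamma^3-[ab^2]+\frac{uv^2}{\gamma^3}=F+\frac{uv\,q(\gamma)}{\gamma^3}
\le-\frac{2}{2.25\gamma}+\frac{19}{9\cdot5.8\gamma}<-\frac1{2\gamma}.
\]
Since $[ab^2]=\theta^3+uv^2/\theta^3$, it follows that $\gamma<\theta$ and $\theta^3-\gamma^3>1/(2\gamma)$. Therefore $\theta^2-\gamma^2\ge2(\theta^3-\gamma^3)/(3\theta)>1/(3\theta^2)$. Using $\theta^2>\beta^2>6.85uv^2$, we conclude that
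\[
Q(\theta)=(\theta^2-\gamma^2)\Bigl(1-\frac{\gamma'^2}{\theta^2}\Bigr)>\frac{0.97}{3\theta^2}>\frac{19uv^2}{9\theta^4}\ge\frac{uv\,q(\theta)}{\theta^4}.\qedhere
\]
\end{proof}

\section{Case (III)}\label{caseIII}

When $A$ and $B$ have the same trace and determinant, a symmetry simplifies the problem.

\begin{lemma}\label{sym}
Let $A,B$ be real matrices, both of trace $y>0$ and determinant $v>0$, with $\tr AB<2v$. Put $t=\sqrt{2v-\tr AB}$ and $S=(yI-A-B)/t$.
\begin{enumerate}
\item We have $\tr S=0$, $\det S=1$, $\tr SB=t$, $\tr SB^2=yt$, and $SB^iSB^l=-A^iB^l$.
\item $\jsr(A,B)=\jsr(SB,B)$.
\item If $y\ge2\sqrt v$ and $t^2\ge y^2+4v$, then $ab$ is optimal.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $tAS=tSB=vI-AB$ and $\det(yI-A-B)=t^2$, and (1) follows. By (1), a product involving both $A$ and $B$ equals, up to sign and rotation, a product of $SB$ and $B$ of the same length. Conversely, the square of a product of $SB$ and $B$ equals, in the same sense, a product of $A$ and $B$. This gives (2). In (3), let $\omega=\rho(SB)$; then $\omega>\rho(B)$ and
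\[
y\le\tr(P_{SB}B)=\frac{y\omega}{\sqrt{t^2-4v}}\le\omega.
\]
By Lemma~\ref{one}(b), $\jsr(SB,B)=\omega$, and $(SB)^2=-AB$.
\end{proof}

\begin{theorem}\label{thmIII}
Statement \textup{(III)} holds.
\end{theorem}
\begin{proof}
\emph{The case $x=y$.} The eigenvalues $\alpha>\alpha'$ of $A$ are positive, and $\alpha\le\beta$. Suppose $k\le0$, and let $p=\tr(P_BA)=(z-y\beta')/(\beta-\beta')$. Then $p-\beta=k/(\beta-\beta')\le0$ and $p>-1>2\alpha'-\alpha$. So $b$ is optimal by Lemma~\ref{one}(b).

Suppose $k\ge1$. The two inequalities of Lemma~\ref{two} for $A/\gamma$ and $B/\gamma$ say that $F\ge0$ for the pair $A,B$ and for the pair $B,A$. The corresponding values of $r$ are $(j+2v)y$ and $(j+2u)y$, both positive. By Lemma~\ref{gap}, $ab$ is optimal.

\smallskip
In the rest of the proof $x=-y$. We replace $A$ with $-A$, so that $[a]=[b]=y$ and $[ab]=-z$.

\emph{The case $u=v$.} Lemma~\ref{sym} applies with $t^2=y^2+j+2v$, and part (3) settles $j\ge2v$.

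If $j\le-6v$, then $t^2\le y^2-4v$ and $t\le\tr(P_BSB)=t\beta/\sqrt{y^2-4v}\le\beta$. We apply Lemma~\ref{one} to $B/\beta$ and $SB/\beta$. If $t\le y-1$, then $t/\beta+v/\beta^2\le1$ and (a) holds with $n=2$. If $t>y-1$, then $SB$ has positive eigenvalues, less than $\beta$, and (b) holds. Thus $b$ is optimal.

If $-6v<j<2v$, then $SB$ has positive eigenvalues. We show that $SB\cdot B$ is optimal for the pair $SB,B$, which means that $a^2b^2$ is optimal. Let $Y\ge Y'$ be the numbers $y/\sqrt v$ and $t/\sqrt v$, and put
\[
Z=YY',\qquad\omega=R(Z),\qquad\Delta=Y^2-Y'^2\le4-1/v.
\]
By~\eqref{pq}, Lemma~\ref{two} applies to $SB/\sqrt{v\omega}$ and $B/\sqrt{v\omega}$ provided that $Y\omega-Y'\le\sqrt\omega\,(\omega-1/\omega)$. After squaring, this reads
\[
Z\sqrt{Z^2+\Delta^2/4}+\tfrac12\Delta\sqrt{Z^2-4}-2Z\le Z^2-4,
\]
and so it follows from $(2-\Delta/2)Z\ge4+\Delta^2/8$. Under (H2) the left side of the latter is at least $y^2/(4v^2)>6$. Under (H1) we have $Z\ge\sqrt{54}$, which is enough if $\Delta\le2$. If $\Delta=3$ we need $Z\ge10.25$, and this fails only for $y=3$, $t^2=6$. That is the triple $(-3,3,4)$ of Lemma~\ref{absent}.

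\smallskip
\emph{The case $u>v$.} Here (H2) holds, and
\[
-[a^2b]=y(z+u),\qquad-[ab^2]=y(z+v),\qquad-[a^2b^2]=y^2(z+u+v)-2uv.
\]

Let $j\ge2u$. Then $\gamma\ge y+u/y-O(D^2/y^3)$, so $b^2$ is $\gamma$-reducible. Apply Lemmas~\ref{gap} and~\ref{ab} to the pair $-B,A$. For this pair $r=(j-2u)y\ge0$, and $j^2\ge4uv$. Hence $ab$ is optimal.

Let $j\le-u-5v$. Since $y-u/y+u^2/(y\beta^2)\le\beta$, the word $a^3$ is $\beta$-reducible by~\eqref{CH}. The numbers $s_n=-\tr(P_BA^n)$ satisfy $s_1=(z+y\beta')/(\beta-\beta')>0$ and $s_2=ys_1+u>0$. Moreover
\begin{align*}
(\beta-\beta')(s_1-\beta)&=j+4v+2\beta'^2<0,\\
(\beta-\beta')(s_2-\beta^2)&=y(j+u+5v)-2\beta'(u-\beta'^2)<0.
\end{align*}
By Lemma~\ref{one}(a) with $n=3$, the word $b$ is optimal.

In the remaining range $j=O(D)$. For the four words below we have $\lambda_w=y\bigl(1+e_w/y^2+O(D^2/y^4)\bigr)$, where
\[
e_{ab}=\frac j2,\qquad e_{a^2b}=\frac{j+u}3,\qquad e_{ab^2}=\frac{j+v}3,\qquad e_{a^2b^2}=\frac{j+u+v}4.
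\]
Let $\lambda=y\bigl(1+e/y^2+O(D^2/y^4)\bigr)$ with $e=O(D)$. By~\eqref{CH}, the words $a^3$ and $b^3$ are $\lambda$-reducible if $e\ge-v+1/12$. By~\eqref{sq}, for $w\in\{ab,a^2b,ab^2\}$ the squares of all rotations of $w$ are $\lambda$-reducible if $e\ge e_w+1/12$. Consider a word with at least two cyclic runs of each letter, all of length $1$ or $2$. If some run of $a$'s has length $1$, then one of $(ab)^2$, $(ba)^2$, $(ab^2)^2$ is a cyclic factor; the symmetric statement holds for $b$.

Let $-u-5v<j<3v-u$ and $\lambda=\lambda_{a^2b^2}$. Then $e=e_{a^2b^2}$ exceeds each of $-v$, $e_{ab}$, $e_{a^2b}$, $e_{ab^2}$ by at least $1/12$. All but finitely many reduced words are thus rotations of powers of $a^2b^2$, which is therefore optimal.

Let $3v-u\le j<2u$ and $\lambda=\lambda_{a^2b}$. Now $e=e_{a^2b}$ exceeds each of $-v$, $e_{ab}$, $e_{ab^2}$ by at least $1/6$. So all but finitely many reduced words are rotations of products of $a^2b$ and $b$. Put $i=j+u\ge3v$, and let $\omega>\omega'$ be the eigenvalues of $U=-A^2B$, whose trace is $y^3+iy$. Then
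\begin{align*}
\tr(P_UB)&=y+\frac{v(y^2-2u)+y\omega'}{\omega-\omega'}
=y+\frac vy-\frac{v(2u+i)}{y^3}+O\Bigl(\frac{D^3}{y^5}\Bigr),\\
\lambda&=y+\frac i{3y}-\frac{i^2}{9y^3}+O\Bigl(\frac{D^3}{y^5}\Bigr).
\end{align*}
If $i>3v$ the terms in $1/y$ show that $\tr(P_UB)<\lambda$. If $i=3v$ the terms in $1/y^3$ do. By Lemma~\ref{one}(b), $\jsr(U/\lambda^3,B/\lambda)=1$, and $a^2b$ is optimal by Lemma~\ref{red}.
\end{proof}

\section{Case (IV)}\label{caseIV}

For small traces there are too few reducible words, and we use a variational argument. Put
\[
X_t=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad T_h=\begin{pmatrix}1&h\\0&1\end{pmatrix},
\]
so that $T_hX_t=X_{t+h}$. Given real numbers $x$, $h>0$ and $e\ge0$, we assign weight $e$ to $X_x$ and weight $1$ to $T_h$. Thus $X_{x+nh}$ has weight $e+n$. Given also $\mu>1$, the normalized trace of a product is the absolute value of its trace divided by $\mu$ raised to its weight.

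\begin{lemma}\label{local}
Assume $x+h\ge1$, $\abs x\mu^{-e}+\mu^{-2e}\le1$, and $\xi=h/(\mu-1)>1$. If $\jsr(X_x/\mu^e,T_h/\mu)>1$, then for every $\varepsilon>0$ there is a product $X_{t_1}\cdots X_{t_n}$, with all $t_i\in x+h\Zbb_{\ge1}$ and normalized trace greater than $2$, such that for all $i$
\[
\xi+\frac2{\max_lt_l}-\varepsilon<t_i<\xi+h+\frac2\xi+\varepsilon.
\]
\end{lemma}
\begin{proof}
Consider the products containing at most $N$ factors $X_x$. Their traces grow polynomially in the number of factors $T_h$, so the normalized trace has a maximum $M_N$ on this set. By assumption $M_N\to\infty$. Take $N$ large, and a maximizing product with the fewest factors $X_x$. It is not a power of $T_h$. It has no cyclic factor $X_x^2$, since otherwise $X_x^2=xX_x-I$ would give a maximizer with fewer factors $X_x$. Up to rotation it is therefore $X_{t_1}\cdots X_{t_n}$, with $t_i\in x+h\Zbb_{\ge1}$. We read indices modulo $n$.

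Let $W_i$ be the rotation that begins with $X_{t_i}$, multiplied by $\pm1$ so that its trace $\tau$ is positive. Then $\tau\ge M_N$. Let $g_i$ be the lower left entry of $W_i$. Replacing $t_i$ with $t_i\pm h$ changes the trace to $\tau\pm hg_i$, and the weight by $\pm1$. By maximality, $\tau+hg_i\le\mu\tau$ and $\tau-hg_i\le\tau/\mu$. In other words, $g_i>0$ and $\xi\le\tau/g_i\le\xi+h$.

The attracting and repelling fixed points $p_i,q_i$ of the M\"obius map $W_i$ are thus finite, and $d_i=p_i-q_i=\sqrt{\tau^2-4}/g_i$. Given a small $\varepsilon'>0$, for large $N$ we have
\[
1<\xi-\varepsilon'<d_i<\xi+h.
\]
Since $X_{t_i}$ conjugates $W_{i+1}$ to $W_i$, we have $p_i=t_i-1/p_{i+1}$ and $q_i=t_i-1/q_{i+1}$. Hence $d_i=d_{i+1}/(p_{i+1}q_{i+1})$, and $p_iq_i>0$ for all $i$. If $p_i<0$, then $0<q_{i+1}<p_{i+1}<1/t_i\le1$, contradicting $d_{i+1}>1$. So all $p_i$ and $q_i$ are positive. Finally,
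\[
t_i=d_i+q_i+1/p_{i+1},\qquad d_{i+1}<p_{i+1}<t_{i+1},\qquad d_{i-1}<1/q_i<t_{i-1},
\]
because $1/q_i=t_{i-1}-q_{i-1}=d_{i-1}+1/p_i$. The stated bounds follow.
\end{proof}

\begin{lemma}\label{rows}
For each row of Table~\textup{\ref{tab}}, define $\mu$ by requiring that $\rho(W)$ equal $\mu$ raised to the weight of $W$. Then $\jsr(X_x/\mu^e,T_h/\mu)=1$.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{ccc|l|cccc}
x&h&e&W&\mu&\xi&\xi+h+2/\xi&\xi+2/t^*\\\hline
0&1&0&X_4&1.3899&2.565&4.34&3.06\\
0&1&1&X_4&1.3013&3.319&4.92&3.82\\
0&1&3&X_5X_6&1.2164&4.620&6.05&4.95\\
0&2&1&X_4X_6&1.5547&3.606&6.16&3.94\\
0&3&1&X_6&1.7996&3.752&7.28&4.09\\
0&4&1&X_8&1.9894&4.043&8.54&4.29\\
1&2&1&X_5&1.6858&2.916&5.60&3.32\\
-1&3&1&X_5&1.6858&4.374&7.83&4.77\\
-1&4&1&X_7&1.8995&4.447&8.90&4.73\\
-1&5&1&X_9&2.0714&4.667&10.10&4.89\\
-1&6&1&X_{11}&2.2178&4.927&11.33&5.11\\
0&\sqrt2&0&X_{3h}&1.5864&2.412&4.66&2.88\\
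0&\sqrt3&0&X_{2h}&1.7738&2.238&4.86&2.82\\
0&2&0&X_{2h}&1.9319&2.146&5.08&2.65\\
0&\sqrt5&0&X_{2h}&2.0582&2.113&5.30&2.56\\
0&\sqrt6&0&X_{2h}&2.1646&2.103&5.50&2.51\\
0&\sqrt7&0&X_hX_{2h}&2.2841&2.060&5.68&2.44
\end{array}
\]
\caption{Here $t^*$ is the largest element of $x+h\Zbb$ below $\xi+h+2/\xi$.}\label{tab}
\end{table}

\begin{proof}
Suppose that the joint spectral radius exceeds $1$. In every row the hypotheses of Lemma~\ref{local} hold, and the last two columns show that the product it provides involves only factors $X_t$ that occur in $W$. If $W$ has a single factor, this product is a power of $W$, and has normalized trace at most $2$: a contradiction.

In the three other rows, let $U,V$ be the two factors of $W$, each divided by $\mu$ raised to its weight. They have positive eigenvalues and determinants less than $1/5$, and $1$ is an eigenvalue of $UV$. The values of $(\chi(U),\chi(V))$ are approximately
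\[
(0.00067,\,0.00066),\qquad(0.0064,\,0.0023),\qquad(0.033,\,0.022).
\]
In each case the ratio lies between $1/3$ and $3$. So $\jsr(U,V)=1$ by Lemma~\ref{two}, and we have the same contradiction.
\end{proof}

\begin{theorem}\label{thmIV}
The classification in Theorem~\ref{mainA} holds for $A,B\in\SL_2\Zbb$ with $\abs x\le y\le2$.
\end{theorem}
\begin{proof}
\emph{The case $y=2$.} Here we choose the sign of $A$ so that $h=z-x\ge0$, allowing $z<0$. If $h=0$, the pair has the same traces as $A,I$, and $a$ is optimal. So let $h\ge1$. The pair then has the same traces as $X_x,T_h$, and we may assume that it is this pair.

If $x=2$, the traces are also those of $T_{\sqrt h}$ and its transpose. Both of these have euclidean norm $\lambda_{ab}$, so $ab$ is optimal.

Suppose that $x=1$, $h\ge3$, or $x=0$, $h\ge5$, or $x=-1$, $h\ge7$. Then $\gamma=R(z)^{1/2}>1.93$, and $a^2$ is $\gamma$-reducible. The number $\tr(P_{AB}B)=1+h/\sqrt{z^2-4}$ lies between $1$ and $\gamma$. Indeed, for $x=1$ it is less than $1.87$ when $h=3$, and less than $2<\gamma$ when $h\ge4$. For $x=0$ it is less than $2.1<\gamma$, and for $x=-1$ less than $2.3<\gamma$. By Lemmas~\ref{one}(b) and~\ref{red}, $ab$ is optimal.

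The rows of Table~\ref{tab} with $e=1$ directly give the optimal word $ab^4$ for $(x,h)=(0,1)$ and $ab^2ab^3$ for $(0,2)$. They give $ab^2$ for $(0,3)$, $(0,4)$, $(1,2)$, and for $x=-1$, $3\le h\le6$.

If $(x,h)=(1,1)$, then $A=T_1X_0$ and $B=T_1$. A word of length $n$ is a product of $X_0$ and $T_1$ of weight $n$, for $e=0$. By the first row, $ab^3$ is optimal, with rate $R(4)^{1/4}$.

Let $x=-1$ and $h\in\{1,2\}$. Then $A^3=I$, $A=T_{-1}X_0$, and $A^2=-X_0T_1$. It suffices to consider words $w=\prod_ia^{e_i}b^{k_i}$ with $e_i\in\{1,2\}$ and $k_i\ge1$. Such a word has, up to sign, the trace of $\prod_iX_0T_1^{n_i}$, where
\[
n_i=hk_i+(e_i-1)+(e_{i+1}-2)\ge0
\]
and indices are cyclic. If $h=1$, then $\sum(n_i+1)=\sum(k_i+2e_i-2)\le\abs w$. By the second row $\jsr(A,B)\le R(4)^{1/5}$, and $a^2b^3$ attains this value. If $h=2$, then $\sum(n_i+3)=2\abs w$. By the third row $\jsr(A,B)\le R(28)^{2/17}$. This value is attained by $ab^3ab^3a^2b^2a^2b^3$, for which $(n_i)=(5,6,5,6)$.

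Let $x=-2$, and apply Lemma~\ref{sym} to $-A,B$; here $t=\sqrt h$. If $h\ge8$, then $ab$ is optimal by part (3). If $h\le7$, the pair $S,B$ has the traces of $X_0,T_{\sqrt h}$, and the length of a product of $SB$ and $B$ is its weight for $e=0$. The rows with $e=0$ show that an optimal product for $SB,B$ is $SB^4$ if $h=1$, $SB^3$ if $h=2$, $SB^2$ if $3\le h\le6$, and $SB\cdot SB^2$ if $h=7$. The corresponding optimal words for $A,B$ are $a^4b^4$, $a^3b^3$, $a^2b^2$, and $ab^2$.

\smallskip
\emph{The case $y\le1$.} We return to the convention $z\ge0$. If $x=y=0$, then $A^2=B^2=-I$, and $ab$ is optimal. If $y=1$ and $z\ge3$, then $\lambda_{ab}\ge(1+\sqrt5)/2$. By~\eqref{sq} both $a^2$ and $b^2$ are $\lambda_{ab}$-reducible, and again $ab$ is optimal.

Let $y=1$ and $z\le2$. In a real basis in which $B$ is a rotation, $J$ is symmetric of trace zero, so $\det J\le0$. By~\eqref{delta}, this leaves $(x,z)=(1,2),(-1,1),(0,2),(-1,2)$. The first two have the traces of the pairs $B^{-1},B$ and $-B,B$, so $b$ is optimal.

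For $(0,2)$ we have $A^2=B^3=-I$. Put $\lambda=R(3)^{1/5}$. All but finitely many $\lambda$-reduced words are rotations of products of $ab$ and $ab^2$. Now $[ab]=[ab^2]=2$ and $[abab^2]=3$. The matrices $U=AB/\lambda^2$ and $V=AB^2/\lambda^3$ have
\[
\det U\approx0.463,\quad\det V\approx0.315,\quad\chi(U)\approx0.102,\quad\chi(V)\approx0.192.
\]
Lemma~\ref{two} applies, and $abab^2$ is optimal.

For $(-1,2)$, apply Lemma~\ref{sym} to $-A,B$, with $t=2$. The pair $B,SB$ has traces $(1,2,2)$, so by the case $(x,h)=(1,1)$ above it has the optimal product $B(SB)^3$. Up to sign and rotation, the square of this product is $A^2BAB^2AB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
If one determinant is $-1$, we are in Case (I). Otherwise, after exchanging the matrices and changing signs, $\abs x\le y$, and we are in Case (II), (III), or (IV).

For the last assertion, let $w$ be optimal for the displayed pair, whose traces are $(-1,2,1)$. Then $\rho(W)^{17}=R(28)^{2\abs w}$. Thus $\rho(W)$ and $R(28)=14+\sqrt{195}$ are units of the same real quadratic field. Write them as $\varepsilon^n$ and $\varepsilon^l$, where $\varepsilon\ge(1+\sqrt5)/2$ is the fundamental unit. Then $0<l<17$ and $17n=2l\abs w$, so $17$ divides $\abs w$.
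\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Take $C=K+2$. If (H2) holds, we are in Case (I), (II), or (III). Otherwise $\abs x,\abs y<KD^2$, and by~\eqref{sq} both $a^2$ and $b^2$ are $(K+1)D^2$-reducible. Lemma~\ref{red} then gives $\jsr(A,B)\le\max\bigl((K+1)D^2,\lambda_{ab}\bigr)$. Since $\jsr(A,B)>(K+1)D^2$, the word $ab$ is optimal.
\end{proof}

\end{document}
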